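\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\parent}{parent}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\im}{im}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\title{Sharper error terms for spanning tree embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be a tree and $G$ a graph of maximum degree at most $d$, both on $n$ vertices. Beke, Bo\v{s}kovi\'c, Kam\v{c}ev and Wang showed that $T$ has at most $(d/e)^ne^{\eps n}$ labelled embeddings into $G$, where $\eps=O((\log^2d/d)^{1/3})$, and conjectured that $\eps=O(\log d/d)$ suffices. We prove the bound with
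\[
 \eps=O\big((\log^2d/d)^{2/3}\big)
\]
for every tree. For trees of bounded degree we obtain $\eps=O(\log^2d/d)$, which is optimal up to a factor of order $\log d$. The proof combines a sequential form of Br\'egman's inequality with a random colouring of the tree whose entropy cancels from the final bound.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Counting spanning tree embeddings}
In how many ways can a given tree span a graph of maximum degree $d$? For a tree $T$ and a simple graph $G$, both on $n$ vertices, let $\inj(T,G)$ be the number of \emph{embeddings} of $T$ into $G$, that is, of injections $V(T)\to V(G)$ sending edges to edges. Beke, Bo\v{s}kovi\'c, Kam\v{c}ev and Wang~\cite{BBKW} recently found the correct exponential order of its maximum. They proved that $\Delta(G)\le d$ implies
\begin{equation}\label{eq:form}
 \inj(T,G)\le (d/e)^n e^{\eps n}
\end{equation}
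with $\eps=O((\log^2d/d)^{1/3})$. To our knowledge this is the best bound so far. A Hamilton path has $(d+1)!$ embeddings into $K_{d+1}$, so by Stirling's formula \eqref{eq:form} cannot hold in general with $\eps<\log d/(2d+2)$. It is conjectured in~\cite[Conjecture~5.2]{BBKW} that $\eps=O(\log d/d)$ is always enough, and this is verified there for trees with $O(n/d)$ leaves.

Our first result replaces the error term of~\cite{BBKW} by its square.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for every integer $d\ge2$, every $n$-vertex graph $G$ with $\Delta(G)\le d$ and every $n$-vertex tree $T$,
\[
 \inj(T,G)\le\left(\frac de\right)^n\exp\left(Cn\left(\frac{\log^2d}{d}\right)^{2/3}\right).
\]
\end{theorem}

Our second result reaches the conjectured power of $d$ when $T$ has few vertices of large degree. There is no restriction on the number of leaves.

\begin{theorem}\label{thm:bounded}
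There is an absolute constant $C$ such that the following holds for all integers $2\le\Delta\le d$. Let $G$ be an $n$-vertex graph of maximum degree at most $d$, and let $T$ be an $n$-vertex tree in which at most $\Delta n/d$ vertices have degree greater than $\Delta$. Then
\[
 \inj(T,G)\le\left(\frac de\right)^n\exp\left(Cn\,\frac{\Delta}{\log\Delta}\cdot\frac{\log^2d}{d}\right).
\]
\end{theorem}

For trees of bounded degree this gives $\eps=O(\log^2d/d)$, which the example above shows to be optimal up to a factor $O(\log d)$. The theorem also covers typical trees. In a uniformly random labelled tree each degree is distributed as $1+\Bin(n-2,1/n)$, so the expected number of degrees exceeding $\Delta$ is at most $n/\Delta!$. For $d\ge4$, take the least $\Delta$ with $\Delta!\ge d^2$. By Markov's inequality, all but a $1/d$ proportion of labelled trees then satisfy \eqref{eq:form} with $\eps=O(\log^3d/d)$, for every host graph of maximum degree at most $d$. We do not prove the conjecture itself; Section~\ref{sec:concluding} discusses the remaining gap.

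The proof in~\cite{BBKW} conditions on a \emph{fingerprint}, a random sample of information about the embedding. The entropy of the fingerprint is added to the final bound, so the sample has to be sparse, and this limits its accuracy. Our main new ingredient is a \emph{dense fingerprint}, given by a random colouring of $T$. The colouring is designed so that the colour of a host vertex can be predicted from the colours of its neighbours. As a result its entropy cancels, up to a small error for each colour.

\subsection{Anticoncentration of random spanning trees}
For a connected graph $G$, let $\tau(G)$ be its number of spanning trees, and let $\rho(G)$ be the largest proportion of them that lie in one isomorphism class. Lee~\cite{Lee} proved that $\rho(G)$ is exponentially small for almost regular graphs of large degree. His conjecture that $\rho(G)\le e^{-(1-o_d(1))n}$ for $d$-regular graphs was settled in~\cite{BBKW}.

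Kostochka~\cite{Kostochka} showed that $\tau(G)\ge d^n\exp(-O(n\log^2d/d))$ for every connected $d$-regular graph on $n$ vertices with $d\ge2$. Since $\rho(G)\le\max_T\inj(T,G)/\tau(G)$, Theorem~\ref{thm:main} improves the rate in Lee's conjecture.

\begin{corollary}
There is an absolute constant $C$ such that every connected $d$-regular graph $G$ on $n$ vertices with $d\ge2$ satisfies
\[
 \rho(G)\le\exp\big(-n+Cn(\log^2d/d)^{2/3}\big).
\]
\end{corollary}

\subsection{Related results}
The model for bounds such as \eqref{eq:form} is Br\'egman's inequality~\cite{Bregman}: a $0$--$1$ matrix with row sums $r_i\ge1$ has permanent at most $\prod_i(r_i!)^{1/r_i}$. In work on sampling perfect matchings, Huber~\cite{Huber} and Huber and Law~\cite{HuberLaw} found slightly weaker bounds that can be proved one column at a time, in any prescribed order. The bound of Huber and Law is $\prod_i(r_i+\frac12\log r_i+e-1)/e$. A prescribed order suits trees, where we want to embed parents before their children. Lemma~\ref{lem:telescope} adapts their idea to row sums that are known only through random estimates.

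\subsubsection{Other counting results}
Lee~\cite{LeeFactors} bounded the number of $F$-factors in a graph by summing Br\'egman's bound over vertex partitions. Lower bounds on the number of copies of a given spanning tree in dense graphs and digraphs were proved by Joos and Schrodt~\cite{JoosSchrodt}. Beke~\cite{Beke} determined the exponential growth rate of the number of non-isomorphic spanning trees of a connected $d$-regular graph as $d\to\infty$.

\subsubsection{Entropy method}
We take two ideas from~\cite{BBKW}: estimating degrees from a random fingerprint, and cancelling the entropy of a vertex partition against the degree terms in a Br\'egman-type bound. Exposure in a random order comes from Radhakrishnan's proof of Br\'egman's inequality~\cite{Radhakrishnan}. Two further devices are familiar in information theory. Recovering the entropy of auxiliary random choices is known as the bits-back argument~\cite{HintonVanCamp}, and predicting a symbol from smoothed counts of earlier symbols is standard in universal coding~\cite{KT}. See~\cite{Galvin} for the basic properties of entropy.

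\subsection{Paper organisation}
Section~\ref{sec:overview} explains the argument informally, and Section~\ref{sec:auxiliary} proves three inequalities that it needs. In Section~\ref{sec:proof} we bound $\inj(T,G)$ in terms of a random colouring of $T$, and deduce both theorems by choosing the colouring. Section~\ref{sec:concluding} describes what remains open.

\section{Proof overview}\label{sec:overview}
All logarithms are natural, $H$ denotes entropy, and $x\sim y$ denotes adjacency in $G$. Root $T$ at a vertex $o$, and fix a linear order $<$ on $V(T)$ in which parents precede their children. Let $\Phi$ be a uniformly random embedding, so that $H(\Phi)=\log\inj(T,G)$.

We say that $v\ne o$ makes an \emph{offer} to each neighbour of $\Phi(\parent(v))$. For $x\in V(G)$, put
\[
 \mathcal O(x)=\{v\in V(T)\setminus\{o\}:\Phi(\parent(v))\sim x\},
 \qquad R(x)=|\mathcal O(x)|.
\]
Each vertex of $T$ makes at most $d$ offers, so
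\begin{equation}\label{eq:offers}
 \sum_{x\in V(G)}R(x)\le dn.
\end{equation}
The rest of this section is motivation and is not used in the proofs.

\subsection{The entropy calculation}
Reveal the images $\Phi(v)$ in order, and pretend that the numbers $R(x)$ are known in advance. When $v$ makes an offer to an unused vertex $x$ that has $r$ offers left, give $x$ the weight $w_v(x)=1/r$. The entropy of this step is at most the expectation of
\[
 \log\sum_xw_v(x)-\log w_v(\Phi(v))\le\sum_xw_v(x)-1-\log w_v(\Phi(v)).
\]
Now sum over $v$ and group the terms by host vertex. A vertex $x$ that is used when it has $r$ offers left contributes $\sum_{j=r}^{R(x)}1/j+\log r$. This is roughly $\log R(x)$, whatever the value of $r$. The total is therefore roughly $\sum_x\log R(x)-n$, which is at most $n\log(d/e)$ by \eqref{eq:offers}.

In reality $R(x)$ depends on the future of the embedding. We could estimate it by revealing where a random $\theta$-fraction of the offers come from. Up to logarithms, this costs $\theta$ per vertex in entropy and $1/(\theta d)$ per vertex in sampling error, so it cannot give an error below $d^{-1/2}$.

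\subsection{A dense fingerprint}
Suppose that every vertex of $T$ has at most $\Delta$ children. Give a vertex with $c$ children the colour $1$ with probability $c/\Delta$, and reveal the resulting colouring of $G$. Counting the neighbours of $x$ of colour $1$ now estimates $R(x)$ as accurately as sampling at the constant rate $1/\Delta$.

The colouring has entropy of order $n$. However, the colour of $x$ also tells us which offers $x$ is likely to accept, and using this information recovers the entropy. To use it, we must estimate how many offers $x$ receives from vertices of colour $1$. So we introduce a colour $2$, whose probability at $u$ is $1/\Delta$ times the expected number of children of $u$ of colour $1$, and we continue in the same way. The densities of the colours decrease geometrically. After about $\log d/\log\Delta$ colours the density is below $1/d$, and we can afford to finish with a sparse fingerprint. Each colour contributes an error $O(\Delta\log d/d)$, and this leads to Theorem~\ref{thm:bounded}.

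For a general tree, the colour of $u$ instead records, roughly, its number of children rounded to a multiple of $M\approx d^{1/3}$. On average at most $n/M$ vertices receive a non-zero colour. We estimate their offers by a sparse fingerprint with about $n/M^2$ non-zero entries. The resulting errors $M/d$ and $1/M^2$ balance at $d^{-2/3}$.

\section{Auxiliary lemmas}\label{sec:auxiliary}
All random variables in this section take finitely many values. We bound entropies through the following standard inequality.

\begin{lemma}[Gibbs' inequality]\label{lem:gibbs}
Let $X$ and $Y$ be random variables, and let $(w(x))_x$ be nonnegative weights determined by $Y$, with $w(X)>0$ almost surely. Then
\[
 H(X\mid Y)\le\E\log\frac{\sum_xw(x)}{w(X)}.
\]
\end{lemma}

\begin{proof}
Condition on $Y$, let $p$ be the conditional law of $X$, and let $q$ be $w$ normalised to have sum $1$. By Jensen's inequality, $\E\log(q(X)/p(X))\le\log\sum_xq(x)=0$. Now average over $Y$.
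\end{proof}

The next lemma controls division by a random estimate. Its first part is well known for binomial variables; compare~\cite[Lemma~3.3]{BBKW}.

\begin{lemma}\label{lem:reciprocal}
Let $(X_1,X_1'),\dots,(X_m,X_m')$ be independent pairs of nonnegative random variables, where the two members of a pair may be dependent. Suppose that each $X_i$ takes values in an interval of length $\ell$. Put $X=\sum_iX_i$ and $X'=\sum_iX_i'$. Then, for $s>0$ and $s'\ge0$,
\[
 \textup{(a)}\quad\E\frac1{X+s+\ell}\le\frac1{\E X+s},
 \qquad\qquad
 \textup{(b)}\quad\E\frac{X'+s'}{X+s+2\ell}\le\frac{\E X'+s'}{\E X+s}.
\]
\end{lemma}

\begin{proof}
For (a), we may move the minimum value of each $X_i$ into $s$, and so assume that $0\le X_i\le\ell$. By independence,
\[
 \E\frac{X_i}{X+s}\ge\E X_i\cdot\E\frac1{X-X_i+s+\ell}\ge\E X_i\cdot\E\frac1{X+s+\ell}.
\]
Summing over $i$ and adding $\E\frac{s}{X+s}\ge s\,\E\frac1{X+s+\ell}$ gives $1\ge(\E X+s)\,\E\frac1{X+s+\ell}$.

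For (b), let $X^{(i)}=X-X_i+\E X_i$. This variable is independent of $X_i'$, has mean $\E X$, and is at most $X+\ell$. Applying (a) to it gives
\[
 \E\frac{X_i'}{X+s+2\ell}\le\E X_i'\cdot\E\frac1{X^{(i)}+s+\ell}\le\frac{\E X_i'}{\E X+s}.
\]
Sum over $i$, and bound the term with numerator $s'$ by (a).
\end{proof}

Call $X$ an \emph{estimate of $r$} if $\E X=r$ and $X$ is a sum of independent nonnegative random variables, each taking values in an interval of length $1$. Constant summands are allowed. For $r\ge0$, define
\[
 g(r)=r+20+4\log(r+20).
\]
This function plays the role of the factor in the bound of Huber and Law~\cite{HuberLaw}. Its larger logarithmic term absorbs the fluctuations of an estimate.

\begin{lemma}\label{lem:telescope}
Let $\alpha_1,\dots,\alpha_m\in[0,1]$, and put $r_i=\sum_{j>i}\alpha_j$ for $0\le i\le m$. For $1\le i\le m$, let $X_i$ be an estimate of $r_i$; the variables $X_i$ may depend on one another. Then, for every $1\le k\le m$,
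\[
 \E\left[\sum_{i=1}^k\frac{\alpha_i}{g(X_i)}+\log g(X_k)\right]\le\log g(r_0).
\]
\end{lemma}

\begin{proof}
We first show that every estimate $X$ of $r$ satisfies
\begin{equation}\label{eq:one-step}
 \E\frac1{g(X)}\le\frac{g'(r+1)}{g(r+1)}.
\end{equation}
Write $N=X+20$ and $\nu=r+20$. Lemma~\ref{lem:reciprocal}(a) with $s=19$ and $\ell=1$ gives $\E(1/N)\le1/(\nu-1)$. Hence
\begin{gather*}
 \E\frac{(N-\nu)^2}{N}=\nu^2\,\E\frac1N-\nu\le\frac{\nu}{\nu-1}\le\frac{20}{19},\\
 \E[g(r)-g(X)]=4\,\E\log\frac\nu N\le4\left(\nu\,\E\frac1N-1\right)\le\frac4{19}.
\end{gather*}
We take expectations in the identity
\[
 \frac{g(r)}{g(X)}=1+\frac{g(r)-g(X)}{g(r)}+\frac{(g(X)-g(r))^2}{g(r)g(X)}.
\]
Since $0<g'\le6/5$, $g(X)\ge N$ and $g(r)\ge\nu$, we get
\[
 \E\frac{g(r)}{g(X)}\le1+\frac1\nu\left(\frac4{19}+\frac{36}{25}\cdot\frac{20}{19}\right)\le1+\frac2\nu.
\]
Also $g(r+1)/g(r)\le1+6/(5\nu)$. As $\nu\ge20$, it follows that
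\[
 \E\frac{g(r+1)}{g(X)}\le\left(1+\frac2\nu\right)\left(1+\frac6{5\nu}\right)\le1+\frac{7}{2\nu}\le1+\frac4{\nu+1}=g'(r+1),
\]
which proves \eqref{eq:one-step}.

The function $\log g$ is concave, and $r_{i-1}=r_i+\alpha_i\le r_i+1$. So \eqref{eq:one-step} gives
\[
 \E\frac{\alpha_i}{g(X_i)}\le\log g(r_{i-1})-\log g(r_i).
\]
Sum over $i\le k$, and add the inequality $\E\log g(X_k)\le\log g(r_k)$, which holds by concavity.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\subsection{Colouring schemes}
We keep the root $o$ and the order $<$ from Section~\ref{sec:overview}. The \emph{random rounding} of a real number $z\ge0$ is the random variable with values in $\{\lfloor z\rfloor,\lceil z\rceil\}$ and mean $z$. It is non-zero with probability $\min\{z,1\}$.

\begin{definition}
A \emph{colouring scheme} for $T$ consists of a finite set $A$ of colours, a probability vector $(f_a(v))_{a\in A}$ for each $v\in V(T)$, and, for each $a\in A$, a real number $B_a\ge1$ and functions $\kappa_a\colon A\to[0,\infty)$ and $z_a\colon V(T)\to[0,\infty)$. Writing
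\[
 C_a(u)=\sum_{v:\,\parent(v)=u}f_a(v),
\]
we require the following for all $a\in A$ and $u\in V(T)$:
\begin{itemize}
\item[(S1)] $C_a(u)/B_a=\sum_{b\in A}\kappa_a(b)f_b(u)+z_a(u)$;
\item[(S2)] $|\kappa_a(b)-\kappa_a(b')|\le1$ whenever $f_b(u)>0$ and $f_{b'}(u)>0$.
\end{itemize}
Put $K_a=\max\{1,\max_b\kappa_a(b)\}$ and $\theta_a=1-\frac1n\sum_vf_a(v)$. The \emph{cost} of the scheme is
\[
 S=\sum_{a\in A}B_a(1+K_a\theta_a)+\frac dn\sum_{a\in A}\sum_{u\in V(T)}\min\{z_a(u),1\}.
\]
\end{definition}

We will give $v$ the colour $a$ with probability $f_a(v)$. Then $C_a(u)$ is the expected number of children of $u$ of colour $a$. Condition (S1) splits this number, measured in units of $B_a$, into a part that is estimated from the colour of $u$ and a remainder $z_a(u)$. The remainders go into a sparse fingerprint.

\begin{proposition}\label{prop:scheme}
There is an absolute constant $C$ with the following property. Let $d\ge2$, let $G$ be an $n$-vertex graph with $\Delta(G)\le d$, and let $T$ be a rooted $n$-vertex tree with a colouring scheme of cost $S$. Then
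\[
 \log\inj(T,G)\le n\log(d/e)+CSn\frac{\log d}{d}.
\]
\end{proposition}

\begin{proof}
Note that $S\ge\sum_aB_a\ge|A|\ge1$. If $n\le d$, then
\[
 \inj(T,G)\le n!\le(d!)^{n/d}\le(d/e)^n(ed)^{n/d},
\]
which suffices. So assume that $n>d$; then $\log n=O(n\log d/d)$. We may also assume that an embedding exists, and in particular that $\Delta(T)\le d$.

Let $\Phi$ be a uniformly random embedding. For each $v\in V(T)$, choose a colour $\sigma(v)$ with law $(f_a(v))_a$, and for each $a\in A$ let $\zeta_a(v)$ be the random rounding of $z_a(v)$. All these variables are independent of each other and of $\Phi$. Transfer them to $G$ by setting
\[
 \chi(x)=\sigma(\Phi^{-1}(x)),\qquad
 Z_a(x)=\zeta_a(\Phi^{-1}(x)),\qquad
 Y_a(x)=\kappa_a(\chi(x))+Z_a(x).
\]
Conditional on $\Phi$, the variables $\chi(x)$ and $Z_a(x)$, over all $x$ and $a$, are mutually independent. By (S1) and (S2),
\begin{equation}\label{eq:unbiased}
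 \text{conditional on $\Phi$, the variable $Y_a(\Phi(u))$ is an estimate of $C_a(u)/B_a$.}
\end{equation}

Define $\mathcal O(x)$ and $R(x)$ as in Section~\ref{sec:overview}, and let
\[
 R_a(x)=\sum_{v\in\mathcal O(x)}f_a(v)=\sum_{u:\,\Phi(u)\sim x}C_a(u).
\]
Then $\sum_aR_a(x)=R(x)\le d^2$. Set $L=20+4\log(d^2+20)$, so that $g(r)\le r+L$ for $0\le r\le d^2$.

Let $F$ record $\Phi(o)$ and all the values $Z_a(x)$. The pairs $(\Phi,\sigma)$ and $(\Phi,\chi)$ determine each other, and $\sigma$ is independent of $\Phi$. Therefore
\begin{equation}\label{eq:chain}
 H(\Phi)+H(\sigma)=H(\Phi,\chi)\le H(F)+H(\chi\mid F)+H(\Phi\mid F,\chi).
\end{equation}
We bound the three terms on the right separately.

\medskip\noindent\emph{Step 1: the sparse fingerprint.}
By (S1) we have $z_a(u)\le d$, so $Z_a(x)\in\{0,\dots,d\}$. Apply Lemma~\ref{lem:gibbs} with weight $1$ on $0$ and weight $d^{-2}$ on each other value. This gives
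\[
 H(Z_a(x))\le\frac1d+2\,\mathbb P(Z_a(x)\ne0)\log d.
\]
Since $\Phi$ is a bijection, $\sum_x\mathbb P(Z_a(x)\ne0)=\sum_u\min\{z_a(u),1\}$. By subadditivity and the definition of $S$,
\begin{equation}\label{eq:step1}
 H(F)\le\log n+\frac{|A|n}{d}+\frac{2Sn\log d}{d}=O\left(Sn\frac{\log d}{d}\right).
\end{equation}

\medskip\noindent\emph{Step 2: the embedding, given the colours.}
We claim that
\begin{equation}\label{eq:step2}
 H(\Phi\mid F,\chi)\le H(\sigma)-n+\E\sum_{x\in V(G)}\log\big(R_{\chi(x)}(x)+LB_{\chi(x)}\big).
\end{equation}
Write $\Phi_{<v}$ for the restriction of $\Phi$ to the vertices preceding $v$. For $a\in A$, $v\ne o$ and $x\in V(G)$, let
\[
 X_{a,v}(x)=\frac1{B_a}\sum_{\substack{v'\in\mathcal O(x)\\ \parent(v')<v<v'}}f_a(v')
 \;+\sum_{\substack{y\sim x\\ y\notin\im\Phi_{<v}}}Y_a(y).
\]
This quantity is determined by $F$, $\chi$ and $\Phi_{<v}$. The first sum accounts exactly for the offers $v'>v$ whose parent precedes $v$. By \eqref{eq:unbiased}, the second estimates the contribution of the offers $v'$ with $\parent(v')\ge v$, all of which satisfy $v'>v$. Thus
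\begin{equation}\label{eq:future}
 \text{conditional on $\Phi$, the variable $X_{a,v}(x)$ is an estimate of }
 \sum_{v'\in\mathcal O(x),\ v'>v}\frac{f_a(v')}{B_a}.
\end{equation}
As $x$ is not its own neighbour, \eqref{eq:future} remains true when we also condition on $\chi(x)$.

Call $x$ \emph{available} for $v$ if $x\sim\Phi(\parent(v))$ and $x\notin\im\Phi_{<v}$. Equivalently, $v\in\mathcal O(x)$ and $v\le\Phi^{-1}(x)$. Give each available vertex $x$ the weight
\[
 w_v(x)=\frac{f_a(v)}{B_a\,g(X_{a,v}(x))},\qquad\text{where }a=\chi(x),
\]
and give all other vertices weight zero. These weights are determined by $F$, $\chi$ and $\Phi_{<v}$. Moreover, $w_v(\Phi(v))>0$ almost surely, because $\chi(\Phi(v))=\sigma(v)$. The chain rule, Lemma~\ref{lem:gibbs} and the inequality $\log t\le t-1$ give
\[
 H(\Phi\mid F,\chi)\le\sum_{v\ne o}\E\left[\sum_xw_v(x)-1-\log w_v(\Phi(v))\right].
\]
The numerator of $w_v(\Phi(v))$ contributes $-\E\log f_{\sigma(v)}(v)=H(\sigma(v))$ to the last term, and these contributions sum to at most $H(\sigma)$. Grouping the other terms by host vertex, we obtain
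\begin{equation}\label{eq:grouped}
 H(\Phi\mid F,\chi)\le H(\sigma)-(n-1)+\E\sum_{x\ne\Phi(o)}\Xi(x),
\end{equation}
where, with $a=\chi(x)$ and $u=\Phi^{-1}(x)$,
\[
 \Xi(x)=\log B_a+\sum_{v\in\mathcal O(x),\ v\le u}\frac{f_a(v)/B_a}{g(X_{a,v}(x))}+\log g(X_{a,u}(x)).
\]

Condition on $\Phi$, fix $x\ne\Phi(o)$, and condition also on $\chi(x)=a$. List $\mathcal O(x)$ as $v_1<\dots<v_m$, and note that $u=v_k$ for some $k$. By \eqref{eq:future}, Lemma~\ref{lem:telescope} applies with $\alpha_i=f_a(v_i)/B_a$ and $X_i=X_{a,v_i}(x)$. It yields
\[
 \E[\Xi(x)\mid\Phi,\ \chi(x)=a]\le\log\big(B_a\,g(R_a(x)/B_a)\big)\le\log(R_a(x)+LB_a).
\]
Substituting this into \eqref{eq:grouped} proves \eqref{eq:step2}, since the summand for $x=\Phi(o)$ in \eqref{eq:step2} is at least $\log L\ge1$.

\medskip\noindent\emph{Step 3: the colours.}
Put $D_a=\sum_{b\ne a}B_bK_b$. We claim that
\begin{equation}\label{eq:step3}
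 H(\chi\mid F)\le\int_0^1\E\sum_{x\in V(G)}\log\frac{R(x)+LS+2D_{\chi(x)}/t}{R_{\chi(x)}(x)+LB_{\chi(x)}}\,\mathrm dt.
\end{equation}
Give each $x\in V(G)$ a uniformly random time $t_x\in(0,1)$, independently of everything else, and reveal the colours in increasing order of time. We predict $\chi(x)$ using the weights
\[
 Q_a(x)=B_a\Bigg(L+\frac{2K_a}{t_x}+\sum_{y\sim x}Z_a(y)+\frac1{t_x}\sum_{\substack{y\sim x\\ t_y<t_x}}\kappa_a(\chi(y))\Bigg),\qquad a\in A.
\]
For fixed distinct times, these weights are positive and are determined by $F$ and the colours revealed before $x$. Apply the chain rule and Lemma~\ref{lem:gibbs} for each choice of times, and then average over the times. This gives
\begin{equation}\label{eq:predict}
 H(\chi\mid F)\le\sum_x\E\log\Bigg(1+\sum_{b\ne\chi(x)}\frac{Q_b(x)}{Q_{\chi(x)}(x)}\Bigg).
\end{equation}

Fix $x$, and condition on $\Phi$, $t_x=t$ and $\chi(x)=a$. Each neighbour of $x$ precedes it with probability $t$. So, by \eqref{eq:unbiased}, for every colour $b$ the last two terms in the bracket defining $Q_b(x)$ have total mean $R_b(x)/B_b$. For $b\ne a$, consider the pairs
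\[
 \big(Z_a(y),Z_b(y)\big)\qquad\text{and}\qquad
 \frac{\mathbf 1_{\{t_y<t\}}}{t}\big(\kappa_a(\chi(y)),\kappa_b(\chi(y))\big),\qquad y\sim x.
\]
Under our conditioning these pairs are independent, and each first coordinate takes values in an interval of length $K_a/t\ge1$. Lemma~\ref{lem:reciprocal}(b), with $\ell=K_a/t$, $s=L$ and $s'=L+2K_b/t$, gives
\[
 \E\left[\frac{Q_b(x)}{Q_a(x)}\ \middle|\ \Phi,\ t_x=t,\ \chi(x)=a\right]
 \le\frac{R_b(x)+LB_b+2B_bK_b/t}{R_a(x)+LB_a}.
\]
By Jensen's inequality, the conditional expectation of the logarithm in \eqref{eq:predict} is therefore at most
\[
 \log\frac{R(x)+L\sum_bB_b+2D_a/t}{R_a(x)+LB_a}.
\]
Since $\sum_bB_b\le S$ and $t_x$ is independent of $(\Phi,\chi)$, this proves \eqref{eq:step3}.

\medskip\noindent\emph{Step 4: the cancellation.}
Insert \eqref{eq:step2} and \eqref{eq:step3} into \eqref{eq:chain}. The two occurrences of $H(\sigma)$ cancel, and the sum in \eqref{eq:step2} cancels the denominators in \eqref{eq:step3}. What remains is
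\[
 H(\Phi)\le H(F)-n+\int_0^1\E\sum_x\log\big(R(x)+LS+2D_{\chi(x)}/t\big)\,\mathrm dt.
\]
The expected number of vertices whose colour is not $b$ is $\theta_bn$. Hence
\[
 \E\sum_xD_{\chi(x)}=n\sum_bB_bK_b\theta_b\le Sn.
\]
Together with \eqref{eq:offers} and Jensen's inequality, this bounds the integrand by
\[
 n\log\left(d+LS+\frac{2S}{t}\right)\le n\log d+\frac{LSn}{d}+2Sn\log\left(1+\frac1{td}\right).
\]
Here we used $1+\beta+2S\gamma\le e^{\beta}(1+\gamma)^{2S}$ for $\beta,\gamma\ge0$. Finally,
\[
 \int_0^1\log\left(1+\frac1{td}\right)\mathrm dt=\log\left(1+\frac1d\right)+\frac{\log(d+1)}{d}=O\left(\frac{\log d}{d}\right).
\]
As $L=O(\log d)$, the proposition now follows from \eqref{eq:step1}.
\end{proof}

\subsection{Choosing the colours}
In both constructions we root $T$ arbitrarily and define the vectors $(f_a(u))_a$ from the leaves upwards. Thus the numbers $C_a(u)$ are already defined when we reach $u$. Note that $\sum_aC_a(u)$ is the number of children of $u$, and that
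\begin{equation}\label{eq:children}
 \sum_uC_a(u)\le\sum_vf_a(v)\le n.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M=(d\log d)^{1/3}$ and $k=\lceil(d/\log^2d)^{1/3}\rceil$, and take $A=\{0,1,\dots,k\}$. For each vertex $u$, put
\[
 s(u)=\min\{C_0(u)/M,\ k\},
\]
and let $(f_a(u))_a$ be the law of the random rounding of $s(u)$. Define
\begin{align*}
 B_0&=M, & \kappa_0(b)&=b, & z_0(u)&=C_0(u)/M-s(u),\\
 B_a&=k/a, & \kappa_a(b)&=0, & z_a(u)&=aC_a(u)/k\qquad(1\le a\le k).
\end{align*}
All the numbers $B_a$ are at least $1$. Condition (S1) holds because $\sum_bbf_b(u)=s(u)$. Condition (S2) holds because $(f_a(u))_a$ is supported on at most two consecutive integers.

We now bound the cost. By \eqref{eq:children}, $\sum_us(u)\le n/M$. Since $1-f_0(u)\le s(u)$, this gives $\theta_0\le1/M$. We also have $K_0=k$, and $K_a=1$ for $a\ge1$. Therefore
\[
 \sum_aB_a(1+K_a\theta_a)\le M+k+\sum_{a=1}^k\frac{2k}{a}\le M+k(3+2\log k).
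\]
Next, $z_0(u)>0$ only if $C_0(u)>Mk$, which happens for at most $n/(Mk)$ vertices $u$. For the other colours, \eqref{eq:children} gives
\[
 \sum_{a=1}^k\sum_uz_a(u)\le\frac1k\sum_v\sum_{a=1}^kaf_a(v)=\frac1k\sum_vs(v)\le\frac n{Mk}.
\]
Hence
\[
 S\le M+k(3+2\log k)+\frac{2d}{Mk}=O\big((d\log d)^{1/3}\big).
\]
So $S\log d/d=O((\log^2d/d)^{2/3})$, and Proposition~\ref{prop:scheme} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Let $J=\lceil\log d/\log\Delta\rceil$ and $A=\{0,1,\dots,J\}$. For all $a,b\in A$, set $B_a=\Delta$ and $\kappa_a(b)=\mathbf 1_{\{b=a+1\}}$. Then (S2) holds, and $K_a=1$ for every $a$.

If $u$ has at most $\Delta$ children, define
\[
 f_{a+1}(u)=\frac{C_a(u)}{\Delta}\quad(0\le a<J),\qquad f_0(u)=1-\sum_{a=1}^Jf_a(u).
\]
This is a probability vector because $\sum_aC_a(u)\le\Delta$. Put $z_a(u)=0$ for $a<J$, and $z_J(u)=C_J(u)/\Delta$. If $u$ has more than $\Delta$ children, put $f_0(u)=1$, and $z_a(u)=C_a(u)/\Delta$ for all $a$. In both cases (S1) holds.

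By \eqref{eq:children}, $\sum_uf_{a+1}(u)\le\Delta^{-1}\sum_vf_a(v)$ for $a<J$. Iterating, we find that $\sum_uz_J(u)\le n\Delta^{-J-1}\le n/d$. For $a<J$, the function $z_a$ vanishes outside the vertices with more than $\Delta$ children, and there are at most $\Delta n/d$ of these. Hence
\[
 S\le2\Delta(J+1)+1+\Delta J\le6\Delta J\le\frac{12\Delta\log d}{\log\Delta},
\]
and the theorem follows from Proposition~\ref{prop:scheme}.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}
Let $\eps(d)$ be the least $\eps$ for which \eqref{eq:form} holds for all $n$, all $n$-vertex trees and all $n$-vertex graphs of maximum degree at most $d$. Let $\eps_\Delta(d)$ be the same quantity for trees of maximum degree at most $\Delta$. For fixed $\Delta\ge2$, our results and the example of a path in $K_{d+1}$ give
\[
 \frac{\log d}{2d+2}\le\eps_\Delta(d)=O_\Delta\left(\frac{\log^2d}{d}\right),
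 \qquad
 \frac{\log d}{2d+2}\le\eps(d)=O\left(\frac{\log^{4/3}d}{d^{2/3}}\right).
\]
In particular, $\eps_\Delta(d)=d^{-1+o(1)}$. The conjecture of~\cite{BBKW} that $\eps(d)=O(\log d/d)$ remains open, as does its restriction to trees of bounded degree.

Proposition~\ref{prop:scheme} gives the conjectured bound for every tree that has a colouring scheme of bounded cost. Our scheme for bounded-degree trees uses about $\log d$ colours, and this accounts for the extra logarithm. To remove it by this method, one would need fewer colours or a way of sharing the error $\log d/d$ among them.

For general trees, the difficulty comes from vertices that have many children, which themselves have large and widely varying degrees. To estimate the offers made by these children, the colour of the parent would have to describe their degree distribution, and we do not see how to do this with few colours. A natural next step is to decide whether $\eps(d)=d^{-1+o(1)}$.

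\end{document}
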